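\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CM}{{\rm CM}}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ex}{ex}

\title{Counting indecomposable modules in Grassmannian cluster categories}
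\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Grothendieck group of the Grassmannian cluster category $\CM(B_{k,n})$ is the root lattice of a Kac--Moody algebra of type $J_{k,n}$. We count the indecomposable modules that admit a grading, in every rank and for all $k$ and $n$. These include all rigid indecomposables. Over a field with $q$ elements, the absolutely indecomposable gradable modules of class $\gamma$ and rank $d$, weighted by a statistic of their profiles, have generating function $(1+z+\dots+z^{d-1})\,\HH_\gamma(q,z)$. Here $\HH_\gamma$ is the polynomial attached by Hausel, Letellier and Rodriguez-Villegas to a character variety of the three-punctured sphere. It follows that the number of these modules is $d$ times a Weyl-invariant polynomial in $q$ with non-negative coefficients, and that all root multiplicities of $J_{k,n}$ in positive degree can be read off from the category. The symmetry of $\HH_\gamma$ in $q$ and $z$ gives a sharp bound on profiles. For real roots, the bound yields the conjecture of Baur, Bogdanic, Garcia Elsener and Li on canonical profiles.
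\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Scott \cite{Scott} showed that the homogeneous coordinate ring of the Grassmannian ${\rm Gr}(k,n)$ is a cluster algebra. Jensen, King and Su \cite{JKS} categorified it by the category $\CM(B_{k,n})$ of Cohen--Macaulay modules over a quotient $B_{k,n}$ of a completed preprojective algebra of affine type $A$. Cluster variables correspond to reachable rigid indecomposable modules, and Pl\"ucker coordinates to modules of rank $1$. Throughout, $n\ge4$ and $1\le k\le n/2$.

The Grothendieck group of this category is the root lattice of the graph $J_{k,n}$, a path with nodes $1,\dots,n-1$ and one more node joined to $k$. The coefficient of the extra node is the \emph{degree} of a class. For the class of a module it equals the rank. When $J_{k,n}$ is a Dynkin diagram, the classes of the indecomposables are the roots of positive degree, and a root of degree $d$ occurs exactly $d$ times \cite[\S\S2, 8]{JKS}. This was found by inspection.

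In the infinite types, the literature deals with small ranks. Rank $2$ modules are studied in \cite{BBG,BBL,BB}, and infinite families appear at imaginary roots. Baur, Bogdanic, Garcia Elsener and Li \cite{BBGL} showed that indecomposables of rank $2$, and of rank $3$ when $k=3$, have roots as their classes. They also counted the rigid ones of rank $3$ for $(k,n)=(3,9)$. The real roots of $J_{k,n}$ are described in \cite{BLS}. These works leave open how many indecomposables an imaginary root carries, and what the Weyl group and the Kac--Moody algebra have to do with the category.

For quivers, such questions are answered by counting over finite fields. The number of absolutely indecomposable representations of a given dimension vector is a Weyl-invariant polynomial in $q$ \cite{Kac}, and its constant term is the root multiplicity \cite{Hausel}. We obtain such a theory for $\CM(B_{k,n})$, together with a closed formula.

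We consider \emph{gradable} modules, that is, modules given by a subspace configuration (Section~\ref{ssec:graded}). Every rigid module over $\CC$ is gradable \cite[\S6]{JKS}. The profile of a gradable indecomposable $M$ of rank $d$ is drawn as $d$ contours. The \emph{excess} $\ex(M)$ is the sum of their distances from the top contour at the vertex $0$. To a class $\gamma$ we attach the polynomial $\HH_\gamma(q,z)\in\ZZ[q,z]$ of \cite{HLV}, which is given explicitly in terms of Macdonald polynomials (Definition~\ref{def:H}).

\begin{thm}[Section~\ref{sec:count}]\label{thm:A}
Let $\gamma$ be a class of degree $d\ge1$ and let $q$ be a prime power. Then
\[
\sum_M z^{\ex(M)}=(1+z+\dots+z^{d-1})\,\HH_\gamma(q,z),
\]
where $M$ runs over the isomorphism classes of absolutely indecomposable gradable modules of class $\gamma$ in $\CM(B_{k,n})$ over $\FF_q$.
\end{thm}

So the factor $d$ seen in the finite types is present at every root. Write $N_\gamma(q)$ for the number of modules in this sum, and put $g(\gamma)=1-\frac12(\gamma,\gamma)$.

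\begin{thm}[Section~\ref{ssec:mult}]\label{thm:B}
Let $\gamma$ be a class of degree $d\ge1$.
\begin{enumerate}
\item If $\gamma$ is a root, $N_\gamma(q)/d$ is a monic polynomial of degree $g(\gamma)$ with non-negative integer coefficients. Otherwise $N_\gamma(q)=0$.
\item If $w$ is in the Weyl group and $w\gamma$ has degree $d'\ge1$, then $\HH_{w\gamma}=\HH_\gamma$. In particular $N_{w\gamma}(q)/d'=N_\gamma(q)/d$.
\item The modules of excess $0$ are counted by the Kac polynomial of the graph $J_{k,n}$ at $\gamma$. The constant term of this count is the multiplicity of $\gamma$ in the Kac--Moody algebra.
\item Let $\varpi>dk$ be a prime dividing $q-1$. The number of all absolutely indecomposable modules of class $\gamma$ over $\FF_q$, gradable or not, is congruent to $d\,\HH_\gamma(1,1)$ modulo $\varpi$.
\end{enumerate}
\end{thm}

Part (2) compares modules of different ranks. For instance, in $\CM(B_{5,10})$ the counts for the rank $2$ class $(1^{10})$ and the rank $3$ class $(2^5,1^5)$ are in the ratio $2:3$. By part (3), the category $\CM(B_{3,10})$ determines the root multiplicities of $E_{10}$.

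The polynomial $\HH_\gamma$ is symmetric in $q$ and $z$. This turns a bound on the number of parameters into a bound on profiles.

\begin{thm}[Section~\ref{ssec:profiles}]\label{thm:C}
Let $M$ be a gradable indecomposable module over $\CC$, for example a rigid one, of class $\gamma$ and rank $d$. Then $\gamma$ is a root and
\[
\ex(M)\le d-\tfrac12(\gamma,\gamma).
\]
Equality is attained by a gradable indecomposable for every root of positive degree. If $\gamma$ is real, the profile of $M$ is a cyclic permutation of a canonical profile.
\end{thm}

The last assertion contains \cite[Conjecture 5.8]{BBGL}. Our formula does not single out the rigid modules among the gradable ones. For modules without a grading, we obtain only the congruence in Theorem~\ref{thm:B}(4).

The proof counts one set in two ways. We deform a module by moving the $n$ steps of its lattice chain to $n$ points of a projective line. Deformed modules fibre over graded modules, and linear algebra gives the size of each fibre. A deformed module is also a sheaf on $\PP^1\times\PP^1$, whose direct image on the second factor is a parabolic Higgs bundle with three poles. Higgs bundles fibre over parabolic bundles, and the size of the fibres obeys the same formula. So indecomposable graded modules and indecomposable parabolic bundles are equal in number, and the latter were counted by Mellit \cite{Me2}.

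Counting indecomposables through a deformed linear equation is the method of Crawley-Boevey and Van den Bergh \cite{CV}; for bundles see \cite{CB1,MS}. Exchanging the two projections of a spectral curve \cite{BNR} is the duality of \cite{AHH}, and it is familiar from the geometry of difference equations \cite{AB,Rains}. The new ingredient is the fibration over graded modules. Kn\"orrer periodicity and \cite{KLM} give a different, stable, equivalence between graded modules and parabolic bundles of the same weight type. That equivalence does not give Theorem~\ref{thm:A}: the rank of the bundle is the number of generators of the module, which the class does not determine.

Section~\ref{sec:prelim} recalls the category and the results on parabolic bundles that we use. Sections~\ref{sec:deform} and~\ref{sec:higgs} contain the two fibrations. Theorem~\ref{thm:A} is proved in Section~\ref{sec:count}, and its consequences in Section~\ref{sec:cons}.

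\section{Grassmannian cluster categories}\label{sec:prelim}

\subsection{Cohen--Macaulay modules}

Let $\FF$ be a field. Consider the quiver with vertex set $\ZZ/n$ and arrows $x_i\colon i-1\to i$ and $y_i\colon i\to i-1$. The algebra $B_{k,n}$ is its completed path algebra modulo the relations $xy=yx$ and $x^k=y^{n-k}$. The centre is $\FF[[t]]$ with $t=xy$. The category $\CM(B_{k,n})$ consists of the modules that are free of finite rank over the centre.

After inverting $t$, the maps $y_i$ become isomorphisms, and $y^n=t^k$. So a module of rank $d$ is a chain of lattices
\[
M_0\supset M_1\supset\dots\supset M_n=t^kM_0,\qquad tM_{i-1}\subset M_i,
\]
in a $d$-dimensional space over $\FF((t))$. Its \emph{class} is the vector $\gamma\in\ZZ^n$ with $\gamma_i=\dim M_{i-1}/M_i$. It satisfies $\sum\gamma_i=kd$. The rank $1$ module of a $k$-subset $I$ has class $\beta_I=\sum_{i\in I}e_i$. Classes are additive on exact sequences, so this agrees with \cite{JKS,BBGL}. An object is \emph{absolutely indecomposable} if it is indecomposable over the algebraic closure $\overline\FF$.

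\subsection{Graded modules and profiles}\label{ssec:graded}

\begin{definition}
A \emph{graded module} is a finite-dimensional vector space $V$ with increasing $\ZZ$-filtrations $F^0,\dots,F^n$, each running from $0$ to $V$, such that
\begin{equation}\label{eq:graded}
F^{i-1}_{j-1}\subset F^i_j\subset F^{i-1}_j,\qquad F^n_j=F^0_{j-k}.
\end{equation}
Morphisms are linear maps preserving all the filtrations.
\end{definition}

These are the subspace configurations of \cite[\S6]{JKS}. A graded module gives the lattices $M_i=\prod_jF^i_jt^j\subset V((t))$. Modules isomorphic to one of this form are \emph{gradable}. Shifting the index $j$ does not change the isomorphism class of the module.

We use two standard facts. First, a graded module is indecomposable if and only if the associated module is. Indeed, the endomorphism ring of the latter is, modulo $t$, a finite-dimensional $\ZZ$-graded algebra, and such an algebra is local when its degree $0$ part is \cite{GG}. Second, the grading of an indecomposable is unique up to shift. To see this, write an isomorphism and its inverse as sums of homogeneous maps. Some product of two components is then invertible in the local ring of degree $0$ endomorphisms.

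Let $p^i_1\le\dots\le p^i_d$ be the jumps of $F^i$, with multiplicity. They are the degrees of a homogeneous basis of $M_i$. By \eqref{eq:graded} we have $p^i_l-p^{i-1}_l\in\{0,1\}$, and $I_l=\{i: p^i_l=p^{i-1}_l+1\}$ is a $k$-subset. The paths $i\mapsto p^i_l$ are the \emph{contours}, and $I_1\mid\dots\mid I_d$ is the \emph{profile}. The \emph{excess} is
\[
\ex(M)=\sum_{l=1}^d\,(p^0_l-p^0_1).
\]

A graded module is \emph{positive} if $p^0_1\ge1$. We then put $h(M)=\sum_l(p^0_l-1)$. Let $G_{\gamma,e}(q)$ be the number of absolutely indecomposable positive graded modules over $\FF_q$ with class $\gamma$ and $h=e$, up to isomorphism. On the positive shifts of a gradable indecomposable $M$, the function $h$ takes the values $\ex(M)+jd$ for $j\ge0$. Hence the sum in Theorem~\ref{thm:A} is
\begin{equation}\label{eq:shift}
\sum_Mz^{\ex(M)}=(1-z^d)\sum_{e\ge0}G_{\gamma,e}(q)z^e .
\end{equation}

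\subsection{The root system and parabolic bundles}

The root lattice of $J_{k,n}$ is $\ZZ^n(k)=\{\gamma\in\ZZ^n: k\mid\sum\gamma_i\}$. The degree of $\gamma$ is $d=\frac1k\sum\gamma_i$, and $(\gamma,\gamma)=\sum\gamma_i^2+(2-k)d^2$. The simple roots are $e_{i+1}-e_i$ and $\beta=e_1+\dots+e_k$. The Weyl group is generated by the permutations of the coordinates and the reflection $s_\beta$ \cite[\S2]{BBGL}.

Put $r=\gamma_{k+1}+\dots+\gamma_n$, and consider three sequences with sum $r$:
\[
\mu^\infty=(d-\gamma_1,\dots,d-\gamma_k),\qquad \mu^0=(\gamma_{k+1},\dots,\gamma_n),\qquad \mu^1=(d,r-d).
\]
In the basis of simple roots, $\gamma$ has coefficient $r$ at the node $k$. Its coefficients along the three legs are partial sums of these sequences. The reflection $s_\beta$ exchanges the two entries of $\mu^1$ and fixes $\mu^0$ and $\mu^\infty$. Expanding the squares gives
\begin{equation}\label{eq:form}
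(\gamma,\gamma)=\sum_{p,j}(\mu^p_j)^2-r^2 .
\end{equation}

A \emph{parabolic bundle} of class $\gamma$ is a vector bundle $\cN$ of rank $r$ on $\PP^1$ with flags in the fibres at $p=0,1,\infty$, whose successive quotients have dimensions $\mu^p_j$. The flag at $1$ is a subspace of dimension $d$. Let $P_{\gamma,e}(q)$ be the number of absolutely indecomposable parabolic bundles of class $\gamma$ over $\FF_q$ with $H^0(\cN)=0$ and $\dim H^1(\cN)=e$. These conditions say that $\cN(1)$ has degree $-e$ and no subbundle of positive degree.

\begin{definition}\label{def:H}
Let $\widetilde H_\lambda[X;q,z]$ be the modified Macdonald polynomials, and let
\[
\Omega=\sum_\lambda\frac{\widetilde H_\lambda[X_0;q,z]\,\widetilde H_\lambda[X_1;q,z]\,\widetilde H_\lambda[X_\infty;q,z]}{\prod_{\square\in\lambda}(q^{a}-z^{l+1})(q^{a+1}-z^{l})},
\]
where $a$ and $l$ are the arm and leg lengths of the box. For $\gamma\ne\beta$ of positive degree, $\HH_\gamma(q,z)$ is the coefficient of the monomial $X_0^{\mu^0}X_1^{\mu^1}X_\infty^{\mu^\infty}$ in $(q-1)(1-z)\Log\Omega$. Here $\Log$ is the plethystic logarithm, and the coefficient is $0$ if an exponent is negative. We put $\HH_\beta=1$.
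\end{definition}

The following known results are all that we need about these polynomials.

\begin{theorem}\label{thm:known}
Let $\gamma$ have positive degree.
\begin{enumerate}
\item $\HH_\gamma\in\ZZ[q,z]$ and $\HH_\gamma(q,z)=\HH_\gamma(z,q)$.
\item If $\gamma\ne\beta$, then $\sum_eP_{\gamma,e}(q)z^e=\HH_\gamma(q,z)/(1-z)$ for all prime powers $q$.
\item If $\gamma$ is not a root, $\HH_\gamma=0$. If $\gamma$ is a root, $\HH_\gamma(q,1)$ is monic of degree $g(\gamma)$ with non-negative coefficients.
\end{enumerate}
\end{theorem}

Polynomiality is proved in \cite{Me1}, and the symmetry comes from transposing $\lambda$. Part (2) is Mellit's count of parabolic bundles on $\PP^1$ \cite{Me2}. The vanishing in (3) follows from (2) and \cite[Theorem 1]{CB2}. By \cite{Me2}, the coefficients of $\HH_\gamma(q,1)$, read downwards from $q^{g(\gamma)}$, are the even Betti numbers of the character variety of $\PP^1\setminus\{0,1,\infty\}$ with generic semisimple monodromies of multiplicities $\mu^p$. This variety is connected \cite{HLV}.

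\subsection{Generating functions}

From now until Section~\ref{sec:cons}, $\FF=\FF_q$. Let $\ell\colon\ZZ^n(k)\to\FF$ be additive. We call a graded module or a parabolic bundle \emph{admissible} if each of its indecomposable summands over $\overline\FF$ has class in $\ker\ell$.

\begin{lemma}\label{lem:trace}
Let $N$ be such an object. Let $\tau$ be a linear form on $\End N$ whose extension to $\overline\FF$ vanishes on nilpotent elements and takes the value $\ell(\gamma')$ on each idempotent with image of class $\gamma'$. Then $\tau=0$ if and only if $N$ is admissible.
\end{lemma}

\begin{proof}
A finite-dimensional algebra over $\overline\FF$ is spanned by its nilpotent elements and its primitive idempotents.
\end{proof}

\begin{lemma}\label{lem:log}
Let $N$ run over the admissible positive graded modules, or over the admissible parabolic bundles with $H^0=0$. Write $[N]=(\gamma,e)$, and let $C$ stand for $G$ or $P$ respectively. Then
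\[
\log\sum_N\frac{|\End N|}{|\Aut N|}X^{[N]}=\sum_{m\ge1}\ \sum_{\gamma\in\ker\ell,\ e\ge0}\frac{C_{\gamma,e}(q^m)}{m(1-q^{-m})}X^{m(\gamma,e)} .
\]
\end{lemma}

\begin{proof}
Let $N=\bigoplus N_j^{m_j}$ with the $N_j$ indecomposable and pairwise non-isomorphic. If the residue field of $\End N_j$ has $Q_j$ elements, then $|\End N|/|\Aut N|=\prod_j\prod_{i=1}^{m_j}(1-Q_j^{-i})^{-1}$. By Euler's identity, the left-hand side is therefore
\[
\sum_{N\text{ indecomposable}}\ \sum_{l\ge1}\frac{X^{l[N]}}{l(1-Q_N^{-l})}.
\]
By Galois descent and Lang's theorem, an indecomposable with $Q_N=q^f$ corresponds to a Frobenius orbit of $f$ indecomposables over $\overline\FF$, each with invariants $[N]/f$. The absolutely indecomposable objects over $\FF_{q^m}$ correspond to the members of the orbits with $f\mid m$. Now put $m=lf$.
\end{proof}

The cardinality $|\mathcal G|$ of a groupoid is the sum of $1/|\Aut|$ over its isomorphism classes.

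\section{Deformations of graded modules}\label{sec:deform}

Fix $a_1,\dots,a_n,c\in\FF$ and put
\begin{equation}\label{eq:ell}
\ell(\gamma)=\sum_{i=1}^n a_i\gamma_i+c\deg\gamma .
\end{equation}
Every additive map $\ZZ^n(k)\to\FF$ has this form, since $\gamma\mapsto(\gamma,\deg\gamma)$ embeds $\ZZ^n(k)$ as a direct summand of $\ZZ^{n+1}$. Let $\PP^1_t$ be the projective line with coordinate $t$.

\begin{definition}
A \emph{deformed module} of class $\gamma$ and rank $d=\deg\gamma$ consists of a chain $E_0\supset E_1\supset\dots\supset E_n$ of vector bundles of rank $d$ on $\PP^1_t$ and an automorphism $A$ of their generic fibre, such that:
\begin{enumerate}
\item $E_{i-1}/E_i$ has length $\gamma_i$ and is killed by $t-a_i$;
\item $AE_0=E_n$ on the affine line;
\item $t^{-k}A=1+c/t+O(t^{-2})$ on the stalk of $E_0$ at $\infty$.
\end{enumerate}
Let $\mathcal D_{\gamma,e}$ be the groupoid of those with $H^0(E_0)=0$ and $\dim H^1(E_0)=e$.
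\end{definition}

Let $E$ be a vector bundle on $\PP^1_t$ with fibre $V$ at $\infty$. Define $F_j(E)\subset V$ as the image of $H^0(E(j\infty))$ under $\sigma\mapsto(t^{-j}\sigma)(\infty)$. Conversely, a filtration $F$ of $V$ defines a bundle $\cE(F)$, equal to $\bigoplus_jF_jt^j$ on the affine line and to $V\otimes\cO_\infty$ at $\infty$. If $F$ has jumps $p_l$, then $\cE(F)\cong\bigoplus\cO(-p_l)$.

Since bundles on $\PP^1$ split, there is an isomorphism $\cE(F(E))\to E$ which is the identity at $\infty$. It is unique up to the finite group
\[
\Gamma(F)=\Bigl\{1+\sum_{j\ge1}\phi_jt^{-j}\ :\ \phi_jF_m\subset F_{m-j}\text{ for all }m\Bigr\},\qquad F=F(E).
\]
Taking the coefficient $\phi_1$ is a surjective homomorphism from $\Gamma(F)$ to the additive group $\fn(F)=\{\phi:\phi F_m\subset F_{m-1}\text{ for all }m\}$.

For a deformed module, the filtrations $F^i=F(E_i)$ satisfy \eqref{eq:graded}. This follows from the inclusions $(t-a_i)E_{i-1}\subset E_i\subset E_{i-1}$ on the affine line and from the properties of $A$. So a deformed module has an \emph{associated graded module}, of the same class. It lies in $\mathcal D_{\gamma,e}$ exactly when this graded module is positive with $h=e$.

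Now fix a graded module $M=(V,F^\bullet)$ of class $\gamma$. Write $\cE_i,\Gamma_i,\fn_i$ for the objects attached to $F^i$. Let $\cY_i$ be the set of maps $Y\colon\cE_i\to\cE_{i-1}$ that are the identity at $\infty$ and have cokernel killed by $t-a_i$. Write $Y=1+\eta(Y)/t+O(t^{-2})$.

\begin{lemma}\label{lem:step}
There are integers $b_i$ and elements $\pi_i\in\End V$ with the following properties.
\begin{enumerate}
\item $|\cY_i|=q^{b_i}|\Gamma_i|$, and $\sum_ib_i=d^2-\frac12(\gamma,\gamma)$.
\item The map $\eta$ sends $\cY_i$ onto $-a_i\pi_i+\fn_{i-1}+\fn_i$, with fibres of equal size.
\item For $\theta\in\End M$, the trace of $\theta$ on $M_{i-1}/M_i$ is $\Tr(\theta\pi_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $v_1,\dots,v_d$ of $V$ adapted to both $F^{i-1}$ and $F^i$. Let $v_l$ have degree $p_l$ for $F^{i-1}$ and degree $p_l+\epsilon_l$ for $F^i$. Then $\epsilon_l\in\{0,1\}$ and $\sum\epsilon_l=\gamma_i$. Let $\pi_i$ be the projector $v_l\mapsto\epsilon_lv_l$. The vectors $t^{p_l}v_l$ with $\epsilon_l=1$ form a basis of $M_{i-1}/M_i$, which gives (3). The map $Y^0=1-a_i\pi_i/t$ belongs to $\cY_i$.

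Subsheaves $E'\subset\cE_{i-1}$ with quotient killed by $t-a_i$ correspond to subspaces $U$ of the fibre at $a_i$. This fibre has the basis $w_l=t^{p_l}v_l$. Filter it by the degrees $p_l$, so that its graded pieces are the spaces $F^{i-1}_j/F^{i-1}_{j-1}$.

A section of $\cE_{i-1}(j\infty)$ is a sum $\sum f_lw_l$ with $\deg f_l\le j-p_l$. If $p_l<j$, the top coefficient of $f_l$ and its value at $a_i$ can be chosen independently. If $p_l=j$, they are equal. Hence $F_j(E')$ is the preimage in $F^{i-1}_j$ of ${\rm gr}_jU$. So $F(E')=F^i$ if and only if $U$ has a basis of the form
\[
w_l+\sum_{\epsilon_{l'}=1,\ p_{l'}<p_l}c_{ll'}w_{l'},\qquad \epsilon_l=0 .
\]
The coefficients $c_{ll'}$ are unique. So there are $q^{b_i}$ such subsheaves, where
\[
b_i=|\{(l,l'):\epsilon_l=0,\ \epsilon_{l'}=1,\ p_{l'}<p_l\}| .
\]
Each is the image of exactly $|\Gamma_i|$ elements of $\cY_i$.

The group $\Gamma_{i-1}$ induces on the fibre at $a_i$ all automorphisms that preserve the filtration and act trivially on its graded pieces. It therefore permutes these subsheaves transitively, and $\cY_i=\Gamma_{i-1}Y^0\Gamma_i$ is a single orbit of $\Gamma_{i-1}\times\Gamma_i$. The coefficient of $1/t$ is additive in products, so (2) follows.

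Finally, let $\nu_i$ be the sum of the distances $|p^i_l-p^i_{l'}|$ over $l<l'$. In passing from $F^{i-1}$ to $F^i$, only the $\gamma_i(d-\gamma_i)$ pairs with $\epsilon_l\ne\epsilon_{l'}$ change their distance. It drops by $1$ for $b_i$ of them and grows by $1$ for the others. Thus $\nu_i-\nu_{i-1}=\gamma_i(d-\gamma_i)-2b_i$. As $\nu_n=\nu_0$, we get $2\sum b_i=kd^2-\sum\gamma_i^2=2d^2-(\gamma,\gamma)$.
\end{proof}

\begin{proposition}\label{prop:D}
We have
\[
|\mathcal D_{\gamma,e}|=q^{-(\gamma,\gamma)/2}\sum_M\frac{|\End M|}{|\Aut M|},
\]
summed over the admissible positive graded modules of class $\gamma$ with $h(M)=e$.
\end{proposition}

\begin{proof}
Consider a deformed module whose associated graded module has been identified with $M$. For $0\le i<n$, choose isomorphisms $\psi_i\colon\cE_i\to E_i$ that are the identity at $\infty$. These choices form a torsor under $\prod_{i=1}^n\Gamma_i$, because $\Gamma_n=\Gamma_0$. Put $\psi_n=t^{-k}A\psi_0$, which is an isomorphism $\cE_n\to E_n$.

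The maps $Y_i=\psi_{i-1}^{-1}\psi_i$ lie in $\cY_i$, and $Y_1\cdots Y_n=t^{-k}\psi_0^{-1}A\psi_0$. So the condition on $A$ at $\infty$ becomes
\begin{equation}\label{eq:linear}
\eta(Y_1)+\dots+\eta(Y_n)=c .
\end{equation}
Conversely, a solution of \eqref{eq:linear} gives the deformed module with $E_i=Y_1\cdots Y_i\cE_i$ and $A=t^kY_1\cdots Y_n$. Hence $M$ contributes to $|\mathcal D_{\gamma,e}|$ the number of solutions of \eqref{eq:linear}, divided by $|\Aut M|\prod_i|\Gamma_i|$.

Put $\fn=\sum_i\fn_i$. By Lemma~\ref{lem:step}(2), there are solutions if and only if $c+\sum a_i\pi_i\in\fn$, and then their number is $\prod_i|\cY_i|/|\fn|$. Under the trace form, the orthogonal of $\fn_i$ is the algebra of maps preserving $F^i$. So $\fn^\perp=\End M$ and $|\fn|=q^{d^2}/|\End M|$. Solutions exist exactly when
\[
c\Tr(\theta\mid V)+\sum_ia_i\Tr(\theta\mid M_{i-1}/M_i)=0\qquad\text{for all }\theta\in\End M .
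\]
By Lemma~\ref{lem:trace}, this means that $M$ is admissible. The contribution of $M$ is then $q^{\sum b_i-d^2}|\End M|/|\Aut M|$, and Lemma~\ref{lem:step}(1) completes the proof.
\end{proof}

\section{Parabolic Higgs bundles}\label{sec:higgs}

Let $I$ be a $k$-subset with complement $J$. Write $\gamma^I$ for the rearrangement of $\gamma$ that lists the entries indexed by $I$ first. In this section we assume
\begin{equation}\label{eq:generic}
a_i\ne a_j\quad(i\in I,\ j\in J),\qquad c':=c+\sum_{i\in I}a_i\ne0 .
\end{equation}
Equivalently, $\ell$ is non-zero on $\beta_I$ and on all $e_j-e_i$ with $i\in I$, $j\in J$. We use parabolic bundles on a second line $\PP^1_u$. A bundle of class $\gamma^I$ is given the label $\gamma$, and admissibility refers to these labels.

\begin{definition}
Let $\mathcal H_{\gamma,e}$ be the groupoid of pairs $(\cN,T)$ of the following kind. The parabolic bundle $\cN$ has class $\gamma^I$, with $H^0(\cN)=0$ and $\dim H^1(\cN)=e$. The rational endomorphism $T$ of $\cN$ is regular except for at most a simple pole at $u=1$, and:
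\begin{enumerate}
\item $T(0)$ preserves the flag at $0$ and acts as $a_j$ on the quotient of dimension $\gamma_j$, for $j\in J$;
\item $T(\infty)$ preserves the flag at $\infty$ and acts as $a_i$ on the quotient of dimension $d-\gamma_i$, for $i\in I$;
\item the residue $R=((u-1)T)|_{u=1}$ acts as $c'$ on the $d$-dimensional subspace at $1$ and as $0$ on the quotient.
\end{enumerate}
\end{definition}

The next lemma is the Higgs version of \cite[Theorem 7.1]{CB1}.

\begin{lemma}\label{lem:H}
We have
\[
|\mathcal H_{\gamma,e}|=q^{-(\gamma,\gamma)/2}\sum_\cN\frac{|\End\cN|}{|\Aut\cN|},
\]
summed over the admissible $\cN$ of class $\gamma^I$ with $H^0=0$ and $\dim H^1=e$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the sheaf of endomorphisms of $\cN$ that preserve the flags, and let $D=\{0,1,\infty\}$. Taking residues and using the trace form gives an exact sequence
\[
0\to\mathcal P^\vee\otimes\omega\to\mathcal P\otimes\omega(D)\to\bigoplus_{p,j}\End({\rm gr}^p_j)\to0,
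\]
where the ${\rm gr}^p_j$ are the successive quotients of the flags. We need the sections $T\,du/u$ of the middle term with prescribed scalar images $\zeta^p_j$. These scalars are $a_j$ at $0$, they are $-a_i$ at $\infty$, and they are $c',0$ at $1$.

By Serre duality the obstruction lies in $(\End\cN)^*$. Up to sign, it is the form $\theta\mapsto\sum\zeta^p_j\Tr(\theta\mid{\rm gr}^p_j)$. Since
\[
\sum_{j\in J}a_j\gamma_j-\sum_{i\in I}a_i(d-\gamma_i)+c'd=\ell(\gamma),
\]
Lemma~\ref{lem:trace} shows that it vanishes exactly when $\cN$ is admissible. The sections then form a torsor under $H^1(\mathcal P)^*$. Finally, $\chi(\mathcal P)=r^2-\frac12\sum_p\bigl(r^2-\sum_j(\mu^p_j)^2\bigr)=\frac12(\gamma,\gamma)$ by \eqref{eq:form}. So $|H^1(\mathcal P)|=q^{-(\gamma,\gamma)/2}|\End\cN|$.
\end{proof}

\begin{proposition}\label{prop:spectral}
Under \eqref{eq:generic}, the groupoids $\mathcal D_{\gamma,e}$ and $\mathcal H_{\gamma,e}$ are equivalent.
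\end{proposition}

\begin{proof}
We identify both with a third groupoid. An object of it is a coherent sheaf $S$ on $\PP^1_t\times\PP^1_u$, together with flags of submodules in $S|_{u=0}$ and $S|_{u=\infty}$. The sheaf is pure of dimension $1$, its support contains no fibre of either projection, $H^0(S)=0$ and $\dim H^1(S)=e$. Moreover:
\begin{enumerate}
\item[(S1)] the quotients of the flag at $u=0$ have dimension $\gamma_j$ and are killed by $t-a_j$, for $j\in J$;
\item[(S2)] the quotients of the flag at $u=\infty$ have dimension $d-\gamma_i$ and are killed by $t-a_i$, for $i\in I$;
\item[(S3)] $S|_{t=\infty}$ has length $d$ and is supported at $u=1$, and near this point $(u-1-c'/t)S\subset t^{-2}S$.
\end{enumerate}

The direct image of $S$ under either projection is a vector bundle with the same cohomology. The other coordinate acts on its generic fibre, and these data determine $S$. Conversely, take a vector bundle on a line with an endomorphism $w$ of its generic fibre. Suppose that each completed stalk is the direct sum of a part preserved by $w$ and a part on which $w^{-1}$ is defined and regular. Consider the sheaf of those endomorphisms of the bundle that are generically polynomials in $w$. Then $w$ defines a morphism from the relative spectrum of this sheaf of algebras to $\PP^1$. So the bundle is the direct image of a pure sheaf on the product.

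\emph{The first projection.} Given a deformed module, put $u=A/\prod_{i\in I}(t-a_i)$. At a finite point other than the $a_i$ with $i\in I$, we have $uE_0=E_n\subset E_0$. At a finite point other than the $a_j$ with $j\in J$, the sheaf $E_n$ contains $\prod_{i\in I}(t-a_i)E_0$, so $u^{-1}E_0\subset E_0$. By \eqref{eq:generic}, every finite point is of one of these kinds. The condition on $A$ at $\infty$ is equivalent to $u=1+c'/t+O(t^{-2})$. So $E_0$ comes from a sheaf $S$ satisfying (S3).

A fibre $u={\rm const}$ in the support would meet $t=\infty$, so it would be $u=1$. This is impossible, because $c'\ne0$ makes $u-1$ injective.

The sets $\{a_j\}_{j\in J}$ and $\{a_i\}_{i\in I}$ are disjoint, so the chain $E_\bullet$ can be specified near each of them independently. Near the first set, it descends from $E_0$ to $uE_0$ and is a flag as in (S1). Near the second set, the sheaves
\[
\prod_{l\in I,\ l\le i}(t-a_l)^{-1}\,E_i\qquad(i\in I)
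\]
increase from $E_0$ to $uE_0$, with quotients of length $d-\gamma_i$ killed by $t-a_i$. Multiplied by $u^{-1}$, they form a flag as in (S2). Each of these steps can be reversed.

\emph{The second projection.} Given $S$, let $\cN$ be its direct image on $\PP^1_u$ and let $T$ be the action of $t$. By (S3), $T$ is regular away from $u=1$. Conditions (S1) and (S2) are the conditions on $T(0)$ and $T(\infty)$.

Put $w=u-1$. The completed stalk of $\cN$ at $u=1$ is $S'\oplus S''$, where $S'$ is the completed stalk of $S$ at $(\infty,1)$ and $T$ is regular on $S''$. On $S'$, condition (S3) gives $wt=c'+\phi/t$ for a regular endomorphism $\phi$. So $wt$ is invertible, $1/t=w(wt)^{-1}$, and $wt\equiv c'$ modulo $w$. Also $S'/wS'=S'/t^{-1}S'$ has length $d$. Thus $T$ has a simple pole, with residue $c'$ on a $d$-dimensional space and $0$ on a complement. This space is the flag at $1$.

Conversely, let $(\cN,T)$ be given. As $c'\ne0$, the residue $R$ is semisimple. By Hensel's lemma, the completed stalk at $u=1$ splits into summands on which $wT\equiv c'$ and $wT\equiv0$ modulo $w$. On the second summand $T$ is regular. On the first, $T^{-1}=w(wT)^{-1}$ is regular, and $w-c'T^{-1}=T^{-1}(wT-c')$ is $T^{-2}$ times a regular endomorphism. So $\cN$ comes from a sheaf $S$ satisfying (S1)--(S3). A fibre $t={\rm const}$ in its support would meet both $u=0$ and $u=\infty$, which \eqref{eq:generic} excludes.
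\end{proof}

\section{The number of indecomposable modules}\label{sec:count}

\begin{proposition}\label{prop:equal}
Suppose that $\ell\colon\ZZ^n(k)\to\FF_q$ satisfies \eqref{eq:generic} for $I$. Then $G_{\gamma,e}(q)=P_{\gamma^I,e}(q)$ for all $\gamma\in\ker\ell$ and all $e$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:D}, Lemma~\ref{lem:H} and Proposition~\ref{prop:spectral}, the two series $\sum_N|\End N|\,|\Aut N|^{-1}X^{[N]}$ of Lemma~\ref{lem:log} are equal. They are supported in the strictly convex cone given by $d\ge0$, $e\ge0$, $\gamma_j\ge0$ for $j\in J$ and $\gamma_i\le d$ for $i\in I$. So their logarithms are defined and equal. The same holds over every finite extension of $\FF_q$, with the same $\ell$.

The coefficient of $X^{(\gamma,e)}$ in either logarithm is $C_{\gamma,e}(q)/(1-q^{-1})$, plus terms involving $C_{\gamma/m,e/m}(q^m)$ with $m>1$ and $\gamma/m\in\ker\ell$. The claim follows by induction on the divisibility of $\gamma$, for all extensions at once.
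\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:shift}, we must show that
\begin{equation}\label{eq:goal}
\sum_eG_{\gamma,e}(q)z^e=\frac{\HH_\gamma(q,z)}{1-z}.
\end{equation}
Call $I$ \emph{good} for a prime $p$ if, in $\ZZ^n(k)/p\ZZ^n(k)$, neither $\beta_I$ nor any $e_j-e_i$ with $i\in I$, $j\in J$ is a multiple of $\gamma$. We first show that, if $I$ is good for $p$, then
\begin{equation}\label{eq:good}
\sum_eG_{\gamma,e}(q)z^e=\frac{\HH_{\gamma^I}(q,z)}{1-z}\qquad\text{for all powers $q$ of $p$.}
\end{equation}

If $q$ is large, there is a form $\ell$ over $\FF_q$ which vanishes on $\gamma$ and satisfies \eqref{eq:generic}, since we only need to avoid a fixed number of hyperplanes. Also $\gamma^I\ne\beta$. So \eqref{eq:good} follows for large $q$ from Proposition~\ref{prop:equal} and Theorem~\ref{thm:known}(2).

For the remaining powers of $p$, note that the positive graded module structures on a $d$-dimensional space with given $\gamma$ and $e$ form a variety. By Burnside's lemma, $|{\rm GL}_d(\FF_q)|\,G_{\gamma,e}(q)$ is the number of $\FF_q$-points of the constructible set of pairs consisting of an indecomposable structure and one of its automorphisms. By the rationality of zeta functions, this number is, for $q=p^m$, a linear combination of $m$-th powers of non-zero complex numbers. Two sequences of this form that agree for large $m$ agree for all $m\ge1$. This proves \eqref{eq:good}.

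Suppose that $\gamma$ is not a multiple of any $\beta_I$. Then every $I$ is good for all large $p$. So \eqref{eq:good} shows that the polynomial $\HH_{\gamma^I}$ does not depend on $I$, and it equals $\HH_\gamma$. It remains to find a good $I$ for an arbitrary $p$. Modulo $p$, the vectors $\beta_{I}$, and $e_j-e_i$ with $i<j$, are non-zero and pairwise non-proportional. So at most one of them is a multiple of $\gamma$. If it is $\beta_{I'}$, take $I\ne I'$. If it is $e_j-e_i$, take $I$ disjoint from $\{i,j\}$. If there is none, take any $I$.

Finally let $\gamma=d\beta_{I'}$. Then every $F^i$ is a shift of $F^0$, so every graded module is a sum of modules of rank $1$. The left-hand side of \eqref{eq:goal} is $1/(1-z)$ for $d=1$ and $0$ for $d>1$, whatever $q$ is. If $I'=\{1,\dots,k\}$, this is the right-hand side by definition. Otherwise $I=\{1,\dots,k\}$ is good for large $p$, and \eqref{eq:good} identifies the polynomial $\HH_\gamma$.
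\end{proof}

The proof also shows that $\HH_{\gamma^I}=\HH_\gamma$ for all $I$. By definition, $\HH_\gamma$ is symmetric in the first $k$ entries of $\gamma$ and in the last $n-k$. Therefore
\begin{equation}\label{eq:perm}
\HH_\gamma\text{ is invariant under all permutations of }\gamma_1,\dots,\gamma_n .
\end{equation}

\section{Root multiplicities and profiles}\label{sec:cons}

\subsection{Weyl symmetry and root multiplicities}\label{ssec:mult}

\begin{lemma}\label{lem:degree}
Let $\gamma$ have positive degree. Then $\HH_\gamma(q,0)$ is the Kac polynomial of $J_{k,n}$ at $\gamma$. If $\gamma$ is a root, $\HH_\gamma$ has degree $g(\gamma)$ in each variable. If $\gamma$ is a real root, $\HH_\gamma=1$.
\end{lemma}

\begin{proof}
We may assume $\gamma\ne\beta$. A parabolic bundle with $H^0=H^1=0$ has underlying bundle $\cO(-1)^r$, so it amounts to three flags in a vector space. These are the representations of $J_{k,n}$, oriented towards the node $k$, in which all maps are injective. Every indecomposable representation that is non-zero at the node $k$ has this form. Those that vanish there and have positive degree have dimension vector $\beta$. So the first claim follows from Theorem~\ref{thm:known}(2).

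By \eqref{eq:shift}, $G_{\gamma,e}(q)\le G_{\gamma,e+d}(q)$. By \eqref{eq:goal}, $G_{\gamma,e}(q)=\HH_\gamma(q,1)$ for large $e$. Hence $0\le G_{\gamma,e}(q)\le\HH_\gamma(q,1)$ for all $e$ and all prime powers $q$. By Theorem~\ref{thm:known}(3), each polynomial $G_{\gamma,e}$ has degree at most $g(\gamma)$. So $\HH_\gamma$ has degree exactly $g(\gamma)$ in $q$, and by symmetry also in $z$. For a real root it is therefore constant, and the constant is $1$ by Theorem~\ref{thm:known}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) Put $z=1$ in Theorem~\ref{thm:A} and use Theorem~\ref{thm:known}(3).

(2) For non-roots both polynomials are $0$, and for real roots both are $1$. The Weyl orbit of a positive imaginary root consists of positive imaginary roots, and these all have positive degree. So it suffices to treat the generators. Permutations are covered by \eqref{eq:perm}. The reflection $s_\beta$ exchanges the two entries of $\mu^1$, and $\Log\Omega$ is symmetric in the variables $X_1$.

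(3) Put $z=0$ in Theorem~\ref{thm:A}, and apply Lemma~\ref{lem:degree} and Hausel's theorem \cite{Hausel}.

(4) There are finitely many modules of class $\gamma$, because $t^kM_0\subset M_i\subset M_0$. Let $\zeta\in\FF_q$ have order $\varpi$. The substitution $t\mapsto\zeta t$ permutes the absolutely indecomposable ones and fixes the gradable ones. Since $N_\gamma(q)\equiv d\,\HH_\gamma(1,1)$ modulo $\varpi$, it suffices to show that a fixed module $M$ is gradable.

There is a semilinear bijection $\sigma$ preserving all the $M_i$. The group $\Aut M$ is the product of $\FF_q^\times$ and a pro-$p$ group, where $p$ is the characteristic. By the Schur--Zassenhaus theorem, we can choose $\sigma$ so that $\sigma^\varpi$ is a scalar. Taking determinants on $M_0/tM_0$ and using $\varpi\nmid d$, we see that this scalar is a $\varpi$-th power. So we may assume $\sigma^\varpi=1$.

Then $M_0$ has a basis of eigenvectors, with eigenvalues $\zeta^{p_1},\dots,\zeta^{p_d}$. As $\varpi>dk$, we can multiply $\sigma$ by a power of $\zeta$ so that $0\le p_l\le\varpi-k$ for all $l$. Give the basis vectors the degrees $p_l$. The homogeneous components of $M_0/t^kM_0$ are then exactly the eigenspaces of $\sigma$. So every $M_i$ is graded.
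\end{proof}

\begin{example}
Let $(k,n)=(3,9)$ and $\gamma=(1^9)$, the minimal imaginary root of $\widetilde E_8$. There are twelve profiles of indecomposables of this class \cite[\S5]{BBGL}. Nine are the rotations of $157\mid369\mid248$. Each carries one rigid module, and their excesses are $0,0,1,1,1,2,2,2,3$. The other three are the cyclic permutations of $369\mid258\mid147$, with excesses $0,1,2$. Each of these describes three complete flags in a $3$-dimensional space, and so carries $q+6$ absolutely indecomposable modules. The total is
\[
2+3z+3z^2+z^3+(q+6)(1+z+z^2)=(1+z+z^2)(q+8+z).
\]
This has the form given by Theorem~\ref{thm:A}. The last factor is symmetric in $q$ and $z$, and its constant term $8$ is the multiplicity of $\gamma$.
\end{example}

\subsection{Profiles}\label{ssec:profiles}

Let $P_{l,j}$ be the $j$-th smallest element of $I_l$. Following \cite{BBGL}, the profile $I_1\mid\dots\mid I_d$ is \emph{canonical} if $P_{l,j}\ge P_{l+1,j}$ and $P_{d,j}\ge P_{1,j-1}$ whenever these entries are defined. Equivalently,
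\begin{equation}\label{eq:canonical}
|I_1\cap[1,i]|\le\dots\le|I_d\cap[1,i]|\le|I_1\cap[1,i]|+1\qquad\text{for all }i .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The graded modules with $p^0_1=0$ and with given class and excess are parametrised by a scheme of finite type over $\ZZ$. The indecomposable ones form a constructible subset. So there is one over $\CC$ if and only if there is one over $\overline\FF_p$ for all large $p$. By Theorem~\ref{thm:A}, this happens if and only if the corresponding coefficient of $(1+\dots+z^{d-1})\HH_\gamma$ is a non-zero polynomial in $q$. Hence $\gamma$ is a root. By Lemma~\ref{lem:degree}, the largest excess that occurs is $d-1+g(\gamma)=d-\frac12(\gamma,\gamma)$.

Rotating the vertices permutes the entries of $\gamma$, so the bound also holds for the excess measured at any vertex $i$. It applies to the dual chain of lattices as well. This chain has the reversed class, and its jumps are the numbers $-p^i_l$. The two excesses at $i$ add up to $d(p^i_d-p^i_1)$. Therefore
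\[
p^i_d-p^i_1\le2-\frac{(\gamma,\gamma)}{d}\qquad\text{for all }i .
\]

Now let $\gamma$ be real. Then $p^i_d-p^i_1\le1$ for all $i$. Normalise so that $p^0_1=0$, and put $e=\ex(M)$. The first $d-e$ contours start at $0$ and the last $e$ start at $1$. Consider the paths
\[
p_{d-e+1}-1,\ \dots,\ p_d-1,\ p_1,\ \dots,\ p_{d-e}.
\]
They all start at $0$. At each vertex they are weakly increasing in this order, and the last exceeds the first by at most $1$. So their $k$-subsets satisfy \eqref{eq:canonical}. These subsets form a cyclic permutation of the profile of $M$.
\end{proof}

\end{document}
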